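# Reflexivity and Hyperreflexivity of Hardy Algebras via Commutants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Hardy algebra of a product system of $W^*$-correspondences is reflexive in every faithful induced representation. The invariant subspaces needed for this come from the commutant of the product system. We also show that there may be too few invariant subspaces for a distance estimate: the free semigroupoid algebra of the binary tree is not hyperreflexive. For the binary tree of depth $D$, the distance constant has the exact order $\sqrt{\log D}$.

## 1 Introduction

Let $\mathbb S$ be $\mathbb N_0$ or, more generally, a submonoid of a discrete amenable group that is *archimedean*: $\bigcap_n\mathbb Ss^n=\emptyset$ for every $s\in\mathbb S$ other than the neutral element $e$. Every submonoid of $\mathbb R_+^d$ qualifies. The following theorem settles two questions about Hardy algebras. The first is the reflexivity problem studied by Helmer [Hel17]. The second is whether the hyperreflexivity theorem of Jaëck and Power [JaPo06] extends from finite to infinite graphs.

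**1.1 Theorem.** *Let $F^\odot=(F_t)_{t\in\mathbb S}$ be a product system of $W^*$-correspondences over a von Neumann algebra $M\subset\mathscr B(G)$, and let $\mathfrak A$ be its Hardy algebra.*

1. *$\mathfrak A$ is reflexive.*
2. *$\mathfrak A$ need not be hyperreflexive, even for $\mathbb S=\mathbb N_0$ and commutative $M$. In fact, neither the free semigroupoid algebra of the infinite rooted binary tree nor any of its finite ampliations is hyperreflexive.*

Here are the notions involved. A ***product system*** consists of self-dual correspondences $F_t$ with normal unital left actions, where $F_e=M$, and of associative identifications $F_s\odot F_t=F_{st}$. We assume neither fullness, nor faithfulness of the left actions, nor measurability. Put $H_t:=F_t\odot G$ and $H:=\bigoplus_tH_t$. Each $y\in F_s$ defines a creation operator $L(y)$, which sends $h\in H_t$ to $y\odot h\in H_{st}$. The ***Hardy algebra*** $\mathfrak A\subset\mathscr B(H)$ is the weakly closed span of the $L(y)$. For $\mathbb S=\mathbb N_0$ it is the algebra $H^\infty(F_1)$ of Muhly and Solel [MuSo04], in the representation induced from $G$.

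For a unital algebra $\mathfrak A\subset\mathscr B(H)$ and $X\in\mathscr B(H)$ put
$$\beta(X):=\sup\bigl\{|\langle g,Xf\rangle| : \|f\|=\|g\|=1,\ g\perp\mathfrak Af\bigr\}.$$
Equivalently, $\beta(X)$ is the supremum of $\|(1-p)Xp\|$ over the projections $p$ onto invariant subspaces of $\mathfrak A$. We always have $\beta(X)\le\operatorname{dist}(X,\mathfrak A)$. The algebra is ***reflexive*** if $\beta(X)=0$ implies $X\in\mathfrak A$. It is ***hyperreflexive*** if $\operatorname{dist}(X,\mathfrak A)\le C\beta(X)$ for some $C$ and all $X$. The least such $C$ is the ***distance constant*** $\kappa(\mathfrak A)$.

The ***free semigroupoid algebra*** $\mathfrak L_T$ of a directed graph $T$ acts on the $\ell^2$-space of the finite paths, vertices included. It is generated by the operators that prolong a path at its end by a given path. It is the Hardy algebra of the correspondence of the graph over $\ell^\infty$ of the vertices.

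Reflexivity is due to Sarason [Sar66] for $M=F_1=\mathbb C$, to Arias and Popescu [ArPo95] for $F_1=\mathbb C^n$, and to Kribs and Power [KrPo04] for graphs. Kribs and Power [KrPo06] also treated a large class of higher-rank graphs. Classes of semicrossed products appear in Kakariadis [Kak12] and in Bickerton and Kakariadis [BiKa18]. For general correspondences, Helmer [Hel17] obtained partial results, chiefly over factors and under assumptions on the representation. Part 1 needs no assumption on the correspondences, and it covers all higher-rank graphs.

Hyperreflexivity goes back to Arveson's distance formula [Arv75]. It was proved by Davidson [Dav87] for $M=F_1=\mathbb C$, and by Davidson and Pitts [DaPi99] for $F_1=\mathbb C^n$. Bercovici [Ber98] proved it whenever the commutant contains two isometries with orthogonal ranges, which takes care of many graphs [KrPo04]. Jaëck and Power [JaPo06] proved it for all finite graphs, and Fuller and Kennedy [FuKe13] for all isometric tuples. The recent preprint [OAI26], which we do not use, gives a universal distance constant for von Neumann algebras, that is, for the case $F_1=\{0\}$. To our knowledge, the question has remained open for infinite graphs and for Hardy algebras in general.

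Part 2 rests on a construction in finite trees, and that construction turns out to be optimal. Let $B_D$ be the rooted binary tree of depth $D$, with edges pointing away from the root.

**1.2 Theorem.** *For every $D\ge2$,*
$$\tfrac1{270}\sqrt{\log_2D}\ \le\ \k\!appa(\mathfrak L_{B_D})\ \le\ 24\sqrt{\log_2D},$$
*where the middle term is the distance constant $\kappa(\mathfrak L_{B_D})$. The upper bound holds for every finite rooted tree of depth at most $D$.*

In particular, no constant works for all finite graphs in the theorem of Jaëck and Power. The first reflexive algebras without a distance estimate are due to Kraus and Larson [KrLa85] and Davidson and Power [DaPo85]. They come from iterating a fixed matrix example. Our construction is different, and it has to cope with a multiplicity that grows with the depth.

We take our method from Skeide [Ske08], who constructed isometric dilations by passing from a product system to its *commutant system*. We use the same passage to produce invariant subspaces. The commutant system always provides enough of them for reflexivity. For a tree, its size determines how good a distance estimate they provide.

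Section 2 contains the proof of Theorem 1.2. It is elementary and independent of what follows. In Section 3 we represent the commutant system on $H$ and prove the two statements that give reflexivity. Section 4 puts the pieces together. Inner products are linear in the second argument, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## 2 Proof of Theorem 1.2

Let $T$ be a rooted tree with edges pointing away from the root $o$. Write $|v|$ for the depth of a vertex, write $v\le u$ if there is a path from $v$ to $u$, and put $T_v:=\{u:u\ge v\}$. Let $\mathfrak T$ be the algebra of those $A\in\mathscr B(\ell^2(T))$ whose matrix entries $A_{uv}$ vanish unless $v\le u$.

Fix $k\in\mathbb N$ and let $\mathfrak A:=\mathfrak L_T\otimes1_k$. A path is determined by its end $v$ and by the depth $i\le|v|$ of its starting point. So, with
$$K:=\ell^2(\mathbb N_0)\otimes\mathbb C^k,\qquad K_n:=\ell^2(\{0,\dots,n\})\otimes\mathbb C^k,$$
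we have
$$H=\bigoplus_{v\in T}\delta_v\otimes K_{|v|}\ \subset\ \ell^2(T)\otimes K .$$
For $X\in\mathscr B(\ell^2(T))$ let $\widehat X$ be the compression of $X\otimes1$ to $H$. The subspace $H$ is invariant for $\mathfrak T\otimes1$, and $\mathfrak A$ is the weakly closed span of the $\widehat A$ where $A$ runs through the matrix units in $\mathfrak T$. For a unit vector $\varepsilon_0\in K_0$, the subspace $\ell^2(T)\otimes\varepsilon_0$ reduces $\mathfrak A$, and $\mathfrak A$ acts there by elements of $\mathfrak T$. Hence
$$\operatorname{dist}(\widehat X,\mathfrak A)\ \ge\ \operatorname{dist}(X,\mathfrak T),\tag{2.1}$$
with equality if $T$ is finite.

Using the standard basis of $K$, we regard the elements of $\ell^2(T)\otimes K$ as Hilbert–Schmidt operators $f\colon K\to\ell^2(T)$, on which $X\otimes1$ acts by left multiplication. Put $f_v:=f^*\delta_v$. Then $\|f\|^2=\sum_v\|f_v\|^2$, and $f\in H$ means that $f_v\in K_{|v|}$ for all $v$. For $f,g\in H$ and a matrix $X$ with finitely many nonzero entries,
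$$\langle g,\widehat Xf\rangle=\sum_v\langle f_v,g^*X\delta_v\rangle=\sum_{u,v}X_{uv}\langle f_v,g_u\rangle.\tag{2.2}$$
In particular,
$$g\perp\mathfrak Af\quad\Longleftrightarrow\quad\langle f_v,g_u\rangle=0\ \text{ whenever }v\le u.\tag{2.3}$$

The idea for the lower bound is to send a space of large dimension down the tree. After each of $J$ rounds of branching we remove a subspace that depends on the branch. Each round will contribute $1$ to the squared distance. A pair $f,g$ as in (2.3), however, has only $k(n+1)$ dimensions at its disposal at depth $n$. It can detect a round only by giving up part of the norm of $g$, and these losses have a bounded sum.

The subspaces to be removed come from the following lemma. Its proof combines the usual net argument with Carathéodory's theorem.

**2.1 Lemma.** *Let $N$ be a Hilbert space of dimension $d$, and let $1\le J\le l<d$ be integers. There are at most $d^{2J}$ projections $P_\lambda$ of rank $l$ on $N$, and weights $w_\lambda>0$ with sum $1$, such that*
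$$\sum_\lambda w_\lambda P_\lambda=\frac ld\,1,\qquad\sum_\lambda w_\lambda(\pi P_\lambda\pi)^J\le\Bigl(\frac{324(m+l)}d\Bigr)^J1\tag{2.4}$$
*for every $m\ge1$ and every projection $\pi$ of rank $m$.*

*Proof.* Let $P=UP_0U^*$, where $P_0$ is a projection of rank $l$ and $U$ is a Haar distributed unitary. Then $\mathbb EP=\frac ld1$. Put $n:=m+l$. For unit vectors $x,y$ we have
$$\mathbb E|\langle x,Uy\rangle|^{2n}=\binom{d+n-1}{n}^{-1}\le(n/d)^n.$$
The unit spheres of $\pi N$ and $P_0N$ have $\frac14$-nets with at most $9^{2m}$ and $9^{2l}$ points. The norm $\|\pi UP_0\|$ is at most twice the maximum of $|\langle x,Uy\rangle|$ over these nets. Therefore
$$\mathbb E\|\pi P\pi\|^n=\mathbb E\|\pi UP_0\|^{2n}\le4^n\,81^n\,(n/d)^n.$$
Since $J\le n$, Hölder's inequality shows that (2.4) holds with $\mathbb E$ in place of the finite sums.

Both $P$ and $(\pi P\pi)^J$ are linear functions of $P^{\otimes J}$. The operators $P^{\otimes J}$ form a compact subset of the real affine space of self-adjoint operators on $N^{\otimes J}$ with trace $l^J$. This space has dimension $d^{2J}-1$. By Carathéodory's theorem, $\mathbb EP^{\otimes J}$ is a convex combination of at most $d^{2J}$ of these operators. ∎

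**2.2 Proposition.** *Let $J\in\mathbb N$, and let $T$ be the binary tree of depth at least $2^{2J+5}$, possibly infinite. There is a matrix $X$ with finitely many nonzero entries such that*
$$\operatorname{dist}(\widehat X,\mathfrak A)\ge\sqrt J,\qquad\beta(\widehat X)\le90\sqrt k.$$

*Proof.* (i) *The construction.* Put $b:=2^{J+4}$ and $r:=2^{J+1}b=2^{2J+5}$. For $1\le j\le J$ put
$$l_j:=2^{j-1}b,\qquad r_j:=r-(l_1+\dots+l_j),\qquad D_j:=(j+2^j-1)b,$$
and let $r_0:=r$, $D_0:=0$. Then $D_j=D_{j-1}+b+l_j$ and $r_j\ge r/2$. Moreover,
$$r^{2J}\le2^b,\qquad D_j+1\le4l_j,\qquad D_J+b\le r,\qquad\sum_{j=1}^J\frac{l_j}{r_{j-1}}\le1.\tag{2.5}$$
The first of these is the inequality $2J(2J+5)\le2^{J+4}$.

We select certain vertices $\nu$ of depth $D_j$, called the *nodes of generation $j$*, and attach to each a subspace $N_\nu\subset\mathbb C^r$ of dimension $r_j$. Generation $0$ consists of the root, with $N_o:=\mathbb C^r$.

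Let $\nu$ be a node of generation $j-1$. Apply Lemma 2.1 to $N_\nu$ with $l=l_j$. By (2.5), we can assign to each of the resulting projections its own descendant of $\nu$ at distance $b$. From that descendant, follow any path for $l_j$ further steps. Call the last vertex $\lambda$, and let $C_\lambda$ be the set of the $l_j$ vertices reached in these further steps. We call $\lambda$ a *successor* of $\nu$, we denote its projection and weight by $P_\lambda$ and $w_\lambda$, and we put
$$N_\lambda:=(1-P_\lambda)N_\nu,\qquad\gamma_\lambda:=\sqrt{w_\lambda r_{j-1}/r_j}.$$
The successors of the nodes of generation $j-1$ form generation $j$. The sets $C_\lambda$ are pairwise disjoint. From now on, $\nu$ is a node of generation $j-1$ and $\sum_\lambda$ runs over its successors. By (2.4),
$$\sum_\lambda\gamma_\lambda^2(1-P_\lambda)=1\quad\text{on }N_\nu.\tag{2.6}$$

Next we define isometries $S_\nu\colon N_\nu\to\ell^2(T_\nu)$. A node of generation $J$ has $2^b\ge r$ descendants at distance $b$, and we take any isometry into their span. For the earlier generations put
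$$S_\nu:=\sum_\lambda\gamma_\lambda S_\lambda(1-P_\lambda).\tag{2.7}$$
The summands have orthogonal ranges, so $S_\nu$ is an isometry by (2.6).

Finally, choose an orthonormal basis $(\phi_v)_{v\in C_\lambda}$ of $P_\lambda N_\nu$ and put
$$X\delta_v:=\sqrt{w_\lambda r_{j-1}/l_j}\ S_\nu\phi_v\qquad(v\in C_\lambda).$$
All other columns of $X$ are zero.

(ii) *The distance.* Let $c_\nu$ be the product of the numbers $\gamma$ along the line of nodes leading to $\nu$, with $c_o=1$. Let $E_\nu$ be the projection of $\mathbb C^r$ onto $N_\nu$. Iterating (2.7) gives
$$1_{T_\nu}S_o=c_\nu S_\nu E_\nu,\tag{2.8}$$
and the same formula holds for generation $J$. Taking Hilbert–Schmidt norms, we find that $\sum_\nu c_\nu^2r_{j-1}=r$, where the sum is over generation $j-1$.

Let $v\in C_\lambda$. The only node of generation $j$ in $T_v$ is $\lambda$, so $1_{T_v}S_o=1_{T_\lambda}S_o$. Since $\phi_v\perp N_\lambda$, (2.8) shows that $S_o\phi_v$ vanishes on $T_v$. Thus $\langle S_o\phi_v,A\delta_v\rangle=0$ for every $A\in\mathfrak T$. On the other hand, (2.8) gives $\langle S_o\phi_v,S_\nu\phi_v\rangle=c_\nu$. As $S_o^*$ has rank $r$, we obtain
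$$r\|X-A\|^2\ \ge\ \|S_o^*(X-A)\|_2^2\ \ge\ \sum_{j,\nu,\lambda}\ \sum_{v\in C_\lambda}|\langle S_o\phi_v,X\delta_v\rangle|^2\ =\ \sum_{j,\nu,\lambda}w_\lambda r_{j-1}c_\nu^2\ =\ Jr.$$
By (2.1), $\operatorname{dist}(\widehat X,\mathfrak A)\ge\sqrt J$.

(iii) *The losses.* Let $f,g\in H$ be unit vectors with $g\perp\mathfrak Af$. For every node put $V_\nu:=g^*S_\nu\colon N_\nu\to K$, extended by zero to $\mathbb C^r$. Let $q_\lambda$ be the projection onto the span of the $f_v$ with $v\in C_\lambda$. This span lies in $K_{D_j}$. By (2.3), $q_\lambda g_u=0$ for all $u\in T_\lambda$, so that
$$q_\lambda V_\lambda=0.\tag{2.9}$$

Let $m_j$ be the sum of the $\|V_\lambda\|_2^2$ over generation $j$. Within one generation the isometries have orthogonal ranges, so $m_j\le\|g\|^2=1$. By (2.7), $V_\nu=\sum_\lambda\gamma_\lambda V_\lambda(1-P_\lambda)$. Expanding the squares and using this identity and (2.6), we get
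$$\Delta_\nu:=\sum_\lambda\|V_\lambda\|_2^2-\|V_\nu\|_2^2=\sum_\lambda\|V_\lambda-\gamma_\lambda V_\nu(1-P_\lambda)\|_2^2.$$
Multiply each term on the right by $q_\lambda$ inside the norm. By (2.9) and $\gamma_\lambda^2\ge w_\lambda$,
$$\Delta_\nu\ \ge\ \sum_\lambda w_\lambda\|q_\lambda V_\nu(1-P_\lambda)\|_2^2.$$
By (2.4), $\sum_\lambda w_\lambda\|V_\nu P_\lambda\|_2^2=\frac{l_j}{r_{j-1}}\|V_\nu\|_2^2$. Therefore
$$s_\nu:=\sum_\lambda w_\lambda\|q_\lambda V_\nu\|_2^2\ \le\ \Delta_\nu+\frac{l_j}{r_{j-1}}\|V_\nu\|_2^2.$$
The $\Delta_\nu$ of generation $j-1$ add up to $m_j-m_{j-1}$. So, by (2.5),
$$\sum_{j,\nu}s_\nu\ \le\ m_J-m_0+1\ \le\ 2.\tag{2.10}$$

(iv) *The estimate of $\beta$.* For $v\in C_\lambda$ we have $f_v=q_\lambda f_v$. By (2.2) and the Cauchy–Schwarz inequality,
$$|\langle g,\widehat Xf\rangle|^2\ \le\ \sum_{j,\nu}t_\nu,\qquad t_\nu:=\sum_\lambda w_\lambda\frac{r_{j-1}}{l_j}\|q_\lambda V_\nu P_\lambda\|_2^2.$$

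Fix $\nu$, and let $V$ be $V_\nu$ followed by the projection onto $K_{D_j}$. Then $q_\lambda V=q_\lambda V_\nu$. If $V=0$, then $t_\nu=0$. Otherwise, the support projection $\pi$ of $V$ in $N_\nu$ has rank at most $k(D_j+1)\le4kl_j$. Put $Z_\lambda:=\frac{r_{j-1}}{l_j}\pi P_\lambda\pi$ and $a:=1620k$. Then
$$t_\nu=\sum_\lambda w_\lambda\operatorname{tr}(q_\lambda VZ_\lambda V^*q_\lambda),$$
and (2.4) gives $\sum_\lambda w_\lambda Z_\lambda^J\le a^J$.

For real $x\ge0$ we have $x\le2a+(2a)^{1-J}x^J$. Apply this to $Z_\lambda$, and drop $q_\lambda$ in the second term. We obtain
$$t_\nu\ \le\ 2a\,s_\nu+(2a)^{1-J}\sum_\lambda w_\lambda\operatorname{tr}(VZ_\lambda^JV^*)\ \le\ 2a\bigl(s_\nu+2^{-J}\|V_\nu\|_2^2\bigr).$$
Summing, and using (2.10) and $m_j\le1$, we conclude that
$$|\langle g,\widehat Xf\rangle|^2\le2a(2+J2^{-J})\le5a=8100k.\qquad∎$$

For the upper bound we reverse the reasoning. Over a stretch of about $n/2$ levels that begins at depth $n$, the space $K_n$ is large enough to imitate any ampliation. The imitation is by a Gaussian random map, in the spirit of Johnson and Lindenstrauss [JoLi84].

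**2.3 Proposition.** *Let $k=1$, and let $T$ be a finite rooted tree of depth at most $D$, where $D\ge2$. Then $\kappa(\mathfrak A)\le24\sqrt{\log_2D}$.*

*Proof.* Let $Q_n$ be the projection of $\ell^2(T)$ onto the span of the vertices of depth at least $n$, and let $(\varepsilon_n)$ be the standard basis of $K$. Then $H=\bigoplus_nQ_n\ell^2(T)\otimes\varepsilon_n$, the summands reduce $\mathfrak A$, and $\widehat X=\bigoplus_nQ_nXQ_n$.

(i) *Reduction to operators of the form $\widehat X$.* Let $Y\in\mathscr B(H)$. If $p$ is the projection onto a sum of some of the summands, then the unitary $u=2p-1$ commutes with $\mathfrak A$. Hence $\beta(uYu)=\beta(Y)$ and $\|Y-uYu\|\le2\beta(Y)$. Averaging over all such $p$ shows that the diagonal part $Y'=\bigoplus_nY_n$ of $Y$ satisfies
$$\|Y-Y'\|\le2\beta(Y),\qquad\beta(Y')\le\beta(Y).$$
For $n\ge1$ and unit vectors $h,h'\in Q_n\ell^2(T)$, the vector $h'\otimes(\varepsilon_0-\varepsilon_n)$ is orthogonal to $\mathfrak A\bigl(h\otimes(\varepsilon_0+\varepsilon_n)\bigr)$. Testing $Y'$ on this pair gives $|\langle h',(Y_0-Y_n)h\rangle|\le2\beta(Y)$. So, with $X:=Y_0$,
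$$\|Y-\widehat X\|\le4\beta(Y),\qquad\beta(\widehat X)\le5\beta(Y).\tag{2.11}$$

(ii) *One block of levels.* Fix $n\ge1$. Let $I$ be the set of vertices with $n\le|v|<n+\lceil n/2\rceil$, and let $P_I$ be the corresponding projection. We claim that
$$\operatorname{dist}(XP_I,\mathfrak TP_I)\le(1+\sqrt2)\,\beta(\widehat X).\tag{2.12}$$
Since $Q_n\ell^2(T)\otimes\varepsilon_0$ is invariant, $\|(1-Q_n)XP_I\|\le\beta(\widehat X)$. It remains to bound the distance $\delta$ from $Q_nXP_I$ to $\mathfrak TP_I$ by $\sqrt2\,\beta(\widehat X)$.

Suppose that $\delta>0$. By duality, $\delta=|\operatorname{tr}(X\omega)|$ for some $\omega=P_I\omega Q_n$ of trace norm one with $\omega_{vu}=0$ whenever $v\le u$. Factor $\omega$ into two Hilbert–Schmidt operators of norm one. This gives vectors $f_v$ ($v\in I$) and $g_u$ ($|u|\ge n$) in a finite-dimensional Hilbert space $K'$ such that
$$\omega_{vu}=\langle f_v,g_u\rangle,\qquad\sum_v\|f_v\|^2=\sum_u\|g_u\|^2=1.$$
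Let $W_u$ be the span of the $f_v$ with $v\in I$ and $v\le u$. Then $g_u\perp W_u$. With $m:=n+1=\dim K_n$, we have $d_u:=\dim W_u\le\lceil n/2\rceil\le m/2$.

Let $\Phi\colon K'\to K_n$ have independent centred complex Gaussian entries of variance $1/m$. Let $\Pi_u$ be the projection onto $K_n\ominus\Phi W_u$, which almost surely has rank $m-d_u$. Put
$$f'_v:=\Phi f_v,\qquad g'_u:=\frac m{m-d_u}\,\Pi_u\Phi g_u,$$
and let all other coordinates be zero. Then $f',g'\in H$, and $g'\perp\mathfrak Af'$ by (2.3).

The restrictions of $\Phi$ to $W_u$ and to $W_u^\perp$ are independent, and $\Pi_u\Phi$ vanishes on $W_u$. Conditioning on the first restriction therefore gives
$$\mathbb E\langle\Phi x,\Pi_u\Phi g_u\rangle=\frac{m-d_u}m\,\langle x,g_u\rangle\qquad(x\in K').$$
Hence $\mathbb E\langle f'_v,g'_u\rangle=\omega_{vu}$, while $\mathbb E\|f'\|^2=1$ and $\mathbb E\|g'\|^2\le2$. By (2.2),
$$\delta=\bigl|\mathbb E\langle g',\widehat Xf'\rangle\bigr|\le\beta(\widehat X)\,\mathbb E\bigl(\|f'\|\,\|g'\|\bigr)\le\sqrt2\,\beta(\widehat X).$$
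This proves (2.12).

(iii) *All blocks.* The column of $X$ at the root belongs to $\mathfrak T$. The other vertices are partitioned by the blocks that begin at $n_1=1$ and $n_{i+1}=n_i+\lceil n_i/2\rceil$. There are at most $1+\log_{3/2}D\le2.71\log_2D$ of them. A row of $q$ operators has norm at most $\sqrt q$ times the largest of their norms. So (2.12) yields
$$\operatorname{dist}(X,\mathfrak T)\le(1+\sqrt2)\sqrt{2.71\log_2D}\ \beta(\widehat X)\le4\sqrt{\log_2D}\ \beta(\widehat X).$$
By (2.11) and equality in (2.1), $\operatorname{dist}(Y,\mathfrak A)\le\bigl(4+20\sqrt{\log_2D}\bigr)\beta(Y)$. ∎

Proposition 2.3 is the upper bound in Theorem 1.2. The lower bound is trivial for $D<2^7$, because $\kappa\ge1$. For $D\ge2^7$, the integer $J:=\lfloor(\log_2D-5)/2\rfloor$ is at least $\frac19\log_2D$. Proposition 2.2 with $k=1$ then gives
$$\kappa(\mathfrak L_{B_D})\ge\sqrt J/90\ge\tfrac1{270}\sqrt{\log_2D}.$$
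This proves Theorem 1.2.

**2.4 Remark.** For $k=1$, the algebra $\mathfrak T$ is the restriction of $\mathfrak A$ to a reducing subspace, and $\widehat X$ restricts there to $X$. So the proof of Proposition 2.2 also shows that the commutative subspace lattice algebra $\mathfrak T$ of the infinite binary tree is not hyperreflexive.

## 3 Duality between left and right creation operators

We return to the general setting of Theorem 1.1. The ***commutant*** of $F_s$ is
$$F'_s:=\{x\in\mathscr B(G,H_s):xm=mx\ \text{ for all }m\in M\}.$$
It is a correspondence over $F'_e=M'$ with inner product $x_1^*x_2$. The notion goes back to [Ske03] and [MuSo04]. We need the following two facts, both of which are discussed in [Ske08, Section 3].

**(C1)** The ranges of the elements of $F'_s$ are total in $H_s$ ([MuSo02, Lemma 2.10]). With each of its elements, $F'_s$ contains the partial isometry of the polar decomposition. So the ranges of the partial isometries in $F'_s$ are already total.

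**(C2)** The operators $G\to H_s$ that intertwine $m'$ with $\mathrm{id}\odot m'$ for all $m'\in M'$ are precisely the maps $g\mapsto y\odot g$ with $y\in F_s$ ([Rie74]).

For $x\in F'_s$ define $R(x)\in\mathscr B(H)$ by
$$R(x)(y\odot g):=y\odot xg\ \in\ F_t\odot H_s=H_{ts}\qquad(y\in F_t,\ g\in G).$$
The restriction of $R$ to $M'$ is a unital $*$-representation that leaves each $H_t$ invariant. Since $t\mapsto ts$ is injective and the product of $F^\odot$ is associative,
$$R(x)^*R(x)=R(x^*x),\qquad R(x)L(y)=L(y)R(x).\tag{3.1}$$
In the language of [Ske08, Section 3], $R$ is the isometric representation of the commutant system that is dual to the $E$-semigroup $a\mapsto a\odot\mathrm{id}_s$ on the Fock module of $F^\odot$.

The next proposition recovers $\mathfrak A$ from $R$. For $\mathbb S=\mathbb N_0$ it is the commutant theorem of Muhly and Solel [MuSo04]. We include the short proof, with Følner sets in place of Fejér's kernel.

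**3.1 Proposition.** *If $X\in\mathscr B(H)$ commutes with $R(M')$ and with $R(x)$ for all partial isometries $x\in F'_t$ $(t\ne e)$, then $X\in\mathfrak A$.*

*Proof.* Write $X_{u,t}\colon H_t\to H_u$ for the blocks of $X$. By (C2), there are $y_s\in F_s$ with $X_{s,e}g=y_s\odot g$. For a partial isometry $x\in F'_t$ and $g\in G=H_e$,
$$X(xg)=XR(x)g=R(x)Xg=\sum_sy_s\odot xg.$$
By (C1), the block $X_{st,t}$ is the restriction of $L(y_s)$ to $H_t$, and $X_{u,t}=0$ if $u\notin\mathbb St$.

Let $\rho$ be the left regular representation of the amenable group containing $\mathbb S$. Choose a net of finitely supported unit vectors $\zeta_i$ such that $\varphi_i(\gamma):=\langle\zeta_i,\rho(\gamma)\zeta_i\rangle\to1$ for every group element $\gamma$. Each $\varphi_i$ is finitely supported. Define isometries $U_i$ on $H$ by $U_ih:=h\otimes\rho(t^{-1})\zeta_i$ for $h\in H_t$.

The operator $X_i:=U_i^*(X\otimes1)U_i$ has the blocks $\varphi_i(ut^{-1})X_{u,t}$. It therefore equals the finite sum $\sum_s\varphi_i(s)L(y_s)$, which lies in $\mathfrak A$. The net $X_i$ is bounded by $\|X\|$ and converges to $X$ blockwise, hence weakly. ∎

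It remains to express commutation with $R(x)$ by invariant subspaces. For a shift $R$, Sarason's classical argument [Sar66] uses the eigenvectors of $R^*$, that is, the ranges of $R-z$. In general, the commutant system contains no unit vectors and supplies only partial isometries. The argument survives if we subtract multiples of the initial projection instead.

**3.2 Lemma.** *Let $\mathfrak A\subset\mathscr B(H)$ be a unital algebra. Let $R$ be a partial isometry such that $R$ and $q:=R^*R$ commute with $\mathfrak A$, and such that $\bigcap_nR^nH=\{0\}$. Then every $X$ with $\beta(X)=0$ commutes with $R$.*

*Proof.* Both $qH$ and $(1-q)H$ are invariant for $\mathfrak A$, so $X$ commutes with $q$. Let $|z|<1$. The operator $R-zq$ vanishes on $(1-q)H$ and is bounded below by $1-|z|$ on $qH$, so its range is closed. This range is invariant for $\mathfrak A$, and hence for $X$. Thus
$$XR-RX=X(R-zq)-(R-zq)X$$
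maps $H$ into the range of $R-zq$.

Let $h$ be in the range of $XR-RX$. For each $|z|<1$ we may write $h=(R-z)g(z)$ with $g(z)\in qH$. Applying $R^*$ gives $R^*h=(1-zR^*)g(z)$, so that
$$g(z)=\sum_{n\ge0}z^n(R^*)^{n+1}h.$$
Comparing coefficients in $h=(R-z)g(z)$, we find $R(R^*)^{n+1}h=(R^*)^nh$ for all $n\ge0$. By induction, $h=R^n(R^*)^nh$ for all $n$. Hence $h=0$. ∎

**3.3 Remark.** For a graph, the commutant system is that of the reversed graph, and $R$ prolongs paths at their starting points. In a rooted tree every vertex has at most one predecessor. This is why the multiplicity spaces $K_n$ of Section 2 grow only linearly. The linear growth accounts for the logarithm in Theorem 1.2: each time the depth doubles, at most a constant is added to the square of the distance constant.

## 4 Proof of Theorem 1.1

We begin with Part 1. Let $X\in\mathscr B(H)$ satisfy $\beta(X)=0$. By (3.1), the projections in $R(M')$ reduce $\mathfrak A$, so $X$ commutes with them. Since the projections span a norm dense subspace of $M'$, the operator $X$ commutes with $R(M')$.

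Let $s\ne e$, and let $x\in F'_s$ be a partial isometry. By (3.1), $R(x)$ is a partial isometry with initial projection $R(x^*x)$, and both operators commute with $\mathfrak A$. Moreover,
$$R(x)^nH\ \subset\ \bigoplus_{t\in\mathbb Ss^n}H_t.$$
Since $\mathbb S$ is archimedean, these subspaces intersect in $\{0\}$. By Lemma 3.2, $X$ commutes with $R(x)$. By Proposition 3.1, $X\in\mathfrak A$.

For Part 2, let $T$ be the infinite binary tree and let $M=\ell^\infty(T)$ act on $G=\ell^2(T)\otimes\mathbb C^k$. Let $F_n$ be the correspondence of the paths of length $n$. Its Hardy algebra is $\mathfrak A=\mathfrak L_T\otimes1_k$. Proposition 2.2 applies for every $J$, so a distance constant would have to be at least $\sqrt{J/k}/90$ for every $J$. Therefore $\mathfrak A$ is not hyperreflexive. This completes the proof.

**4.1 Remark.** Part 1 fails without the archimedean hypothesis. Let $\mathbb S$ be the lexicographic cone $\{(m,n)\in\mathbb Z^2:m>0\text{ or }m=0\le n\}$, and let $M=\mathbb C^2$ act on $G=\mathbb C^2$. Let $F$ be the correspondence of the graph with two vertices and one edge between them, and put $F_{(m,n)}:=F^{\odot m}$. With function spaces on the circle, $H=H^2\oplus L^2\oplus H^2$, and $\mathfrak A$ consists of the multiplication operators
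$$\begin{pmatrix}a&0\\c&b\end{pmatrix}\oplus b\qquad(a,b\in H^\infty,\ c\in L^\infty).$$
A nonzero function in $H^2$ is nonzero almost everywhere. So an invariant subspace that is not orthogonal to the first summand contains the second. Hence every operator $X$ from the first summand to the second has $\beta(X)=0$, and $\mathfrak A$ is not reflexive.

**4.2 Remark.** Part 2 cannot be extended to the infinite ampliation, which is hyperreflexive by [Ber98]. We leave open the problem of characterizing the graphs $T$ for which $\mathfrak L_T$ is hyperreflexive.

## References

[ArPo95] A. Arias and G. Popescu, *Factorization and reflexivity on Fock spaces*, Integral Equations Operator Theory **23** (1995), 268–286.

[Arv75] W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. **20** (1975), 208–233.

[Ber98] H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. **158** (1998), 242–252.

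[BiKa18] R.T. Bickerton and E.T.A. Kakariadis, *Free multivariate w\*-semicrossed products: reflexivity and the bicommutant property*, Canad. J. Math. **70** (2018), 1201–1235.

[Dav87] K.R. Davidson, *The distance to the analytic Toeplitz operators*, Illinois J. Math. **31** (1987), 265–273.

[DaPi99] K.R. Davidson and D.R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. **78** (1999), 401–430.

[DaPo85] K.R. Davidson and S.C. Power, *Failure of the distance formula*, J. London Math. Soc. **32** (1985), 157–165.

[FuKe13] A.H. Fuller and M. Kennedy, *Isometric tuples are hyperreflexive*, Indiana Univ. Math. J. **62** (2013), 1679–1689.

[Hel17] L. Helmer, *Reflexivity of non-commutative Hardy algebras*, J. Funct. Anal. **272** (2017), 2752–2794.

[JaPo06] F. Jaëck and S.C. Power, *Hyper-reflexivity of free semigroupoid algebras*, Proc. Amer. Math. Soc. **134** (2006), 2027–2035.

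[JoLi84] W.B. Johnson and J. Lindenstrauss, *Extensions of Lipschitz mappings into a Hilbert space*, Contemp. Math. **26** (1984), 189–206.

[Kak12] E.T.A. Kakariadis, *Semicrossed products and reflexivity*, J. Operator Theory **67** (2012), 379–395.

[KrLa85] J. Kraus and D.R. Larson, *Some applications of a technique for constructing reflexive operator algebras*, J. Operator Theory **13** (1985), 227–236.

[KrPo04] D.W. Kribs and S.C. Power, *Free semigroupoid algebras*, J. Ramanujan Math. Soc. **19** (2004), 117–159.

[KrPo06] D.W. Kribs and S.C. Power, *The analytic algebras of higher rank graphs*, Math. Proc. R. Ir. Acad. **106A** (2006), 199–218.

[MuSo02] P.S. Muhly and B. Solel, *Quantum Markov processes (correspondences and dilations)*, Internat. J. Math. **13** (2002), 863–906.

[MuSo04] P.S. Muhly and B. Solel, *Hardy algebras, W\*-correspondences and interpolation theory*, Math. Ann. **330** (2004), 353–415.

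[OAI26] OpenAI, *Kadison's similarity theorem through uniform derivation estimates*, preprint, September 2026, github.com/openai/math.

[Rie74] M.A. Rieffel, *Morita equivalence for C\*-algebras and W\*-algebras*, J. Pure Appl. Algebra **5** (1974), 51–96.

[Sar66] D. Sarason, *Invariant subspaces and unstarred operator algebras*, Pacific J. Math. **17** (1966), 511–517.

[Ske03] M. Skeide, *Commutants of von Neumann modules, representations of $\mathscr B^a(E)$ and other topics related to product systems of Hilbert modules*, Contemp. Math. **335** (2003), 253–262.

[Ske08] M. Skeide, *Isometric dilations of representations of product systems via commutants*, Internat. J. Math. **19** (2008), 521–539; arXiv:math/0602459.
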